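# An elementary proof of the Bal–Monard theorem on inverse sources in transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal and Monard solved the inverse source problem for radiative transport on a simple surface when the scattering kernel has finite angular degree. Their proof rests on attenuated tensor tomography, whose known proofs use microlocal analysis. We prove their theorem, including the tomography result, from one energy identity and one explicit weight. The proof covers $L^2$ sources, the description of the gauge, and reconstruction.

## 1. The theorem

Let $M\subset\mathbb R^2$ be a compact smooth domain with a smooth metric $g=c^{-2}|dx|^2$. Assume that $(M,g)$ is *simple*: the boundary is strictly convex, no geodesic is trapped, and there are no conjugate points. On the unit circle bundle $SM$, with coordinates $(x,\theta)$, let $X$ be the geodesic vector field, $V=\partial_\theta$ and $X_\perp=[X,V]$. The incoming and outgoing boundaries are $\Gamma_-$ and $\Gamma_+$.

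A function on $SM$ is the sum of its *modes* $u_j=\tilde u_j(x)e^{ij\theta}$, $j\in\mathbb Z$. Let $\mathcal P_m$ be the space of $u\in L^2(SM)$ with $u_j=0$ for $|j|>m$. Let $\mathcal P^0_m$ be its subspace on which every $\tilde u_j$ lies in $H^1_0(M)$.

Fix a real attenuation $a\in C^\infty(M)$ and a measurable scattering kernel
$$k(x,\alpha)=\sum_{|j|\le n}k_j(x)e^{ij\alpha}\ge0,\qquad \sigma_a:=a-k_0\ge\delta>0,$$
where we may take $n\geq1$. The scattering operator is
$$Su=\frac1{2\pi}\int k(x,\theta-\theta')u(x,\theta')\,d\theta'=\sum_{|j|\le n}k_ju_j .$$
For a source $f\in L^2(SM)$, the measurement is $\mathcal Mf=u|_{\Gamma_+}$, where
$$(X+a)u=Su+f,\qquad u|_{\Gamma_-}=0. \tag{1}$$

**Theorem 1** (Bal–Monard [BM, Theorems 2 and 3]).

**(A)** *Let $m\ge1$ and $f\in\mathcal P_m$. Then $\mathcal Mf=0$ if and only if $f=(X+a-S)p$ for some $p\in\mathcal P^0_{m-1}$.*

**(B)** *The map $\mathcal M$ is injective and constructively invertible on each of these classes of sources:*

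1. *$f=f_0+X_\perp f_\perp$, with $f_0\in L^2(M)$ and $f_\perp\in H^1(M)$;*
2. *$f=f_1+f_{-1}\in L^2(SM)$, the vector fields.*

The difficulty lies in the following result, the attenuated tensor tomography theorem of [KMM]. We prove it in Section 4.

**Theorem 2.** *Let $m\geq1$ and $u\in L^2(SM)$. If $(X+a)u\in\mathcal P_m$ and $u|_{\Gamma_\pm}=0$, then $u\in\mathcal P^0_{m-1}$.*

## 2. Earlier proofs and what is new

Bal and Monard quote Theorem 2 from Krishnan, Mishra and Monard. The shortest earlier proof I know is the "second proof" in [KMM], suggested by their referee. It is the last link of the following chain.

1. The Pestov identity gives injectivity of the X-ray transform $I_0$ on functions, and solenoidal injectivity on one-forms (Mukhometov, Anikonov–Romanov; see [PSU23]).
2. The operator $I_0^*I_0$ is an elliptic pseudodifferential operator. Together with step 1, this makes $I_0^*$ surjective onto $C^\infty(M)$ [PU].
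3. Surjectivity gives fibrewise holomorphic integrating factors for functions and one-forms [SU, PSU12].
4. These give a one-sided degree theorem without attenuation [PSU13].
5. A further integrating factor removes $a$ [KMM].

Step 4 concerns smooth solutions. For $L^2$ data, the first proof in [KMM] also uses an elliptic decomposition, special invariant distributions, and the inversion results of [AMU]. The usual alternative is elliptic regularity for a normal operator.

Recent work on related problems still uses these tools: [EG] obtains integrating factors from surjectivity of $I_0^*$, and [KMS] obtains regularity from $I_0^*I_0$. For the Euclidean metric, there is a different approach to inverse sources through $A$-analytic functions [FST, OS].

The statements proved here are not new. Three points in the proof are new, to my knowledge.

- **An explicit weight replaces surjectivity.** We do not need first integrals with a prescribed fibre average. One first integral with a strictly subharmonic average suffices. We take $e^{\lambda\psi}$, where $\psi$ is the angle at which the geodesic enters a slightly larger domain.
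- **Mollification replaces microlocal regularity.** Convolution in flow coordinates commutes with $X$. The energy identity then shows by itself that $L^2$ solutions lie in $H^1$.
- **A half-integer shift treats all degrees and the attenuation together.** Centring the frequencies at $m-\frac12$ gives the source term in the identity a favourable sign.

Thus none of the five results above is used, and no pseudodifferential or Fredholm theory is needed.

The other ideas are borrowed. The Pestov identity with a connection and Higgs field, and the use of a holomorphic gauge to give the curvature a sign, come from [PSU12, PSU13]. The computation of $Xw$ in Lemma 3 is a form of the commutator formula of [PU]. Making the attenuation imaginary is the scalar case of a reduction in [PS]. Exponentiating a function without critical points is the usual convexification of Carleman weights. The descent on the degree and the triangular system in Section 5 follow [BM].

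## 3. Preliminaries

### Textbook facts

The geometric facts below are in [PSU23], mainly Chapter 3. Norms and inner products are those of $L^2$ for the Liouville measure.

**The frame.** The fields $X,X_\perp,V$ form a frame, preserve the measure, and satisfy
$$[X,V]=X_\perp,\qquad [X_\perp,V]=-X,\qquad [X,X_\perp]=-KV,$$
where $K$ is the Gauss curvature. The operators $\eta_\pm=\frac12(X\pm iX_\perp)$ send mode $j$ to mode $j\pm1$. Hence $X^2+X_\perp^2=2(\eta_+\eta_-+\eta_-\eta_+)$ preserves modes. On functions of $x$, it is the Laplace–Beltrami operator $\Delta$.

**Santaló's formula.** Call a maximal orbit of $X$ in $SM$ a *chord*. An integral over $SM$ can be computed by integrating along each chord and then over the exit points in $\Gamma_+$. The measure $d\omega$ on $\Gamma_+$ is boundary length times $d\theta$ times the cosine of the angle with the normal. If $u,Xu\in L^2$, then $u$ is absolutely continuous on almost every chord, and $u|_{\Gamma_\pm}$ denotes its endpoint values.

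**Flow coordinates.** The domain $M$ lies in the interior of a slightly larger simple domain $M_1$ [PSU23, Proposition 3.8.7]. Extend $a$ smoothly to $M_1$, and let $\Omega$ be the circle bundle over the interior of $M_1$.

To a point of $\Omega$, assign the point $\xi\in\partial M_1$ where its geodesic entered, the entry angle $\psi\in(-\pi/2,\pi/2)$, and the time $t$ since entry. The coordinates $(\xi,\psi,t)$ identify $\Omega$ with a bounded open subset of $S^1\times\mathbb R^2$, and $X=\partial_t$. Since there are no conjugate points, the solution of
$$X^2y+Ky=0,\qquad y|_{t=0}=0,\quad Xy|_{t=0}=1 \tag{2}$$
is positive on $\Omega$.

**Friedrichs' lemma** [H, Lemma 17.1.5]. Let $J_\varepsilon$ be convolution with a standard mollifier, here taken in flow coordinates. Let $Y$ be a first-order differential operator with smooth coefficients. If $z$ has compact support and $z,Yz\in L^2$, then $YJ_\varepsilon z\to Yz$ in $L^2$.

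### The forward problem

For $F\in L^2(SM)$, let $u=TF$ solve $(X+a)u=F$ with $u|_{\Gamma_-}=0$. On a chord parametrized from its entry point,
$$TF(t)=\int_0^t e^{-\int_{t'}^t a}\,F(t')\,dt'.$$
Let $\ell$ be the maximal chord length. Cauchy–Schwarz and Santaló's formula give
$$\|TF\|\le\ell\|F\|,\qquad \|TF|_{\Gamma_+}\|^2_{L^2(d\omega)}\le\ell\|F\|^2. \tag{3}$$

Integration along chords gives $\operatorname{Re}(Xu,u)\ge0$. Hence $\|a^{1/2}u\|^2\le\operatorname{Re}(F,u)$, and so $\|a^{1/2}TF\|\le\|a^{-1/2}F\|$. Also $|k_j|\le k_0\le a-\delta$, so
$$\|a^{-1/2}Su\|\le(1-\delta/\max a)\,\|a^{1/2}u\|.$$
Thus $TS$ is a contraction in the norm $\|a^{1/2}\cdot\|$. Equation (1), which reads $u=TSu+Tf$, therefore has a unique solution, and $\mathcal M$ is well defined.

## 4. Proof of Theorem 2

### The weight

**Lemma 3.** *There are smooth real functions $b,\varphi^0,\varphi^1$ on the interior of $M_1$, with $\Delta\varphi^1>0$ on $M$, such that the following holds. For every $s\in\mathbb R$ there is $w\in C^\infty(\Omega)$ without positive modes such that*
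$$Xw=a-ib+iX_\perp\varphi,\qquad \varphi=\varphi^0+s\varphi^1. \tag{4}$$

*Proof.* Put $D=X^2+X_\perp^2+V^2$. The coordinate $\psi$ satisfies $X\psi=0$ and has no critical points. Since $SM$ is compact, we can fix $\lambda$ so large that
$$De^{\lambda\psi}=e^{\lambda\psi}\Big(\lambda^2\big((X_\perp\psi)^2+(V\psi)^2\big)+\lambda D\psi\Big)>0\quad\text{on }SM.$$
Let $h^1$ be the sum of the even modes of $e^{\lambda\psi}$. Since $X$ exchanges even and odd modes, $Xh^1=0$. Since $D$ preserves modes, the fibre average $\varphi^1=(h^1)_0$ satisfies
$$\Delta\varphi^1=(De^{\lambda\psi})_0>0\quad\text{on }M.$$

Let $h^0=\int_0^t a\,dt'$ in flow coordinates, and let $\varphi^0=(h^0)_0$. Put
$$h=h^0+sh^1,\qquad w=h_0+2\sum_{j<0}h_j.$$
Then $w$ is smooth, $\operatorname{Re}w=h$, $Xh=a$ and $h_0=\varphi$. Hence $Xw=a-iq$ with $q$ real.

The function $Xw$ has no modes above $1$. Its modes $1$ and $0$ are $\eta_+\varphi$ and $2\eta_+h_{-1}$. As $q$ is real, it has only the modes $0,\pm1$, and
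$$q_1+q_{-1}=i\eta_+\varphi-i\eta_-\varphi=-X_\perp\varphi,\qquad b:=q_0=-2\operatorname{Im}(\eta_+h_{-1}).$$
The function $b$ does not depend on $s$, because $h^1$ has only even modes. ∎

Write $\beta=\operatorname{Im}w$. By (4),
$$P:=X+ib-iX_\perp\varphi=e^{w}(X+a)e^{-w}=e^{i\beta}Xe^{-i\beta}. \tag{5}$$

### The energy inequality

For $\mu\in\mathbb R$, put
$$L=-iV-\mu,\qquad R=\Delta\varphi-X_\perp b-\mu K.$$
The operator $L$ multiplies mode $j$ by $j-\mu$.

**Lemma 4.** *Let $v\in L^2(\Omega)$ have compact support, and suppose $Pv,LPv\in L^2$. Then $v\in H^1(\Omega)$, and*
$$\operatorname{Re}\big[(Rv,Lv)+(ibPv,v)\big]\le\|LPv\|^2-\|Pv\|^2. \tag{6}$$

*Proof.* First let $v$ be smooth, with support in a fixed compact subset of $\Omega$. The operators $P$ and $W=iL=V-i\mu$ are formally skew-adjoint. Since $b$ and $\varphi$ depend only on $x$, the structure equations give
$$Q:=[P,W]=X_\perp+iX\varphi,\qquad [Q,W]=ib-P,\qquad [Q,P]=KW-iR.$$
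Substituting $PW=WP+Q$, we find
$$PWWP-WPPW=[Q,WP]=(ib-P)P+W(KW-iR).$$
Apply this to $v$ and pair with $v$. The result is the Pestov identity
$$\|LPv\|^2-\|Pv\|^2=\big\{\|PLv\|^2-(KLv,Lv)\big\}+(Rv,Lv)+(ibPv,v). \tag{7}$$

To estimate the term in braces, write $Lv=e^{i\beta}y\zeta$, with $y$ as in (2). By (5) and one integration by parts,
$$\|PLv\|^2-(KLv,Lv)=\|X(y\zeta)\|^2-(Ky\zeta,y\zeta)=\|yX\zeta\|^2\ge C^{-1}\|Lv\|^2. \tag{8}$$
For the last step, note that $y$ is bounded above and below by positive constants on the fixed compact set. Also $Xt=1$ gives $\|\zeta\|^2=-2\operatorname{Re}(tX\zeta,\zeta)$, so $\|\zeta\|\le C\|X\zeta\|$. Now (7) and (8) prove (6) for smooth $v$.

They also give an $H^1$ estimate. Put $N(v)=\|v\|+\|Pv\|+\|LPv\|$. By (7) and (8),
$$\|Lv\|^2\le CN(v)^2+CN(v)\|Lv\|,$$
so $\|Lv\|\le CN(v)$. Then (7) gives $\|PLv\|\le CN(v)$, and the same bound follows for $Qv=i(PLv-LPv)$. Up to terms of order zero, $P,Q,W$ are the frame $X,X_\perp,V$. Therefore
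$$\|v\|_{H^1}\le CN(v). \tag{9}$$
The constant in (9) may depend on $s$. We use it only for regularity.

For general $v$, set $v^\varepsilon=e^{i\beta}J_\varepsilon(e^{-i\beta}v)$. For small $\varepsilon$, these functions are smooth and supported in a fixed compact set. Since $J_\varepsilon$ commutes with $X=\partial_t$, (5) gives
$$Pv^\varepsilon=e^{i\beta}J_\varepsilon(e^{-i\beta}Pv).$$
Hence $v^\varepsilon\to v$ and $Pv^\varepsilon\to Pv$ in $L^2$. Friedrichs' lemma, with $Y=L\circ e^{i\beta}$ and $z=e^{-i\beta}Pv$, gives $LPv^\varepsilon\to LPv$. Applying (9) to differences shows that $v^\varepsilon\to v$ in $H^1$. So (6) passes to the limit. ∎

### Conclusion

Let $u$ be as in Theorem 2, and put $F=(X+a)u$. Extend $u$ and $F$ by zero to $\Omega$. Since $u$ vanishes at both ends of almost every chord, $\int_{SM}X(u\phi)=0$ for every $\phi\in C_c^\infty(\Omega)$. Hence $(X+a)u=F$ holds on $\Omega$ in the sense of distributions.

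Take $\mu=m-\frac12$, and take $w$ from Lemma 3 with $s>0$ to be chosen. By their power series, $e^{\pm w}$ have no positive modes. The function $U=e^wu$ satisfies $PU=e^wF$, and this has no modes above $m$. Since $F$ has finitely many modes, $LPU\in L^2$. By Lemma 4, $U$ lies in $H^1(\Omega)$, and hence so does $u$.

Put
$$v=\sum_{j\ge m}U_j.$$
This function is supported in $SM$. It lies in $H^1$, because $Vv$ and $\eta_\pm v$ are sums of modes of $VU$ and $\eta_\pm U$.

The operator $P$ shifts modes by at most one. So $Pv$ has no modes below $m-1$, and $Pv=e^wF-P(U-v)$ has none above $m$. On the two remaining modes, $L=\pm\frac12$. Thus $\|LPv\|=\frac12\|Pv\|$, and (6) gives
$$\operatorname{Re}(Rv,Lv)\le-\tfrac34\|Pv\|^2+\|Pv\|\,\|bv\|\le\tfrac13\|bv\|^2. \tag{10}$$

Write $R=s\Delta\varphi^1+R^0$. The function $R^0=\Delta\varphi^0-X_\perp b-\mu K$ is independent of $s$ and has only the modes $0,\pm1$. Put
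$$E=\sum_{j\ge m}(j-\mu)\|v_j\|^2\ge\tfrac12\|v\|^2,\qquad \gamma=\min_M\Delta\varphi^1>0.$$
Multiplication by $\Delta\varphi^1$ preserves modes, so $((\Delta\varphi^1)v,Lv)\ge\gamma E$. Moreover,
$$|(R^0v,Lv)|\le\sup_{SM}|R^0|\sum_{\substack{j,j'\ge m\\|j-j'|\le1}}(j-\mu)\|v_j\|\,\|v_{j'}\|\le CE,$$
since $j-\mu\le3(j'-\mu)$ in this sum. Therefore (10) yields
$$s\gamma E\le CE,$$
with $\gamma$ and $C$ independent of $s$.

Choose $s>C/\gamma$. Then $v=0$. So $U$ has no modes $j\ge m$, and neither has $u=e^{-w}U$. Applying the same argument to $\bar u$ removes the modes $j\le-m$.

Finally, each $\tilde u_j$ is an $H^1$ function on $M_1$ supported in the smooth domain $M$, so it lies in $H^1_0(M)$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

### Part (A)

Suppose $\mathcal Mf=0$, and let $u$ solve (1). Let $m'\ge m$ be least such that $f+Su\in\mathcal P_{m'}$. It exists because $Su\in\mathcal P_n$. Theorem 2 gives $u\in\mathcal P^0_{m'-1}$, and hence $Su\in\mathcal P_{m'-1}$. Minimality forces $m'=m$, and we take $p=u$.

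Conversely, let $f=(X+a-S)p$ with $p\in\mathcal P^0_{m-1}$. Then $p$ is an $H^1$ limit of smooth functions supported in the interior of $SM$. By (3), $p=T(X+a)p$ and $p|_{\Gamma_+}=0$. So $p$ is the solution of (1), and $\mathcal Mf=0$. ∎

### Part (B): injectivity

Suppose that a source in one of the two classes has the form
$$f=(X+\sigma_a)p_0+r,\qquad p_0\in H^1_0(M). \tag{11}$$
We claim that $r$ determines $p_0$, and hence $f$.

In class 2, mode zero of (11) gives
$$p_0=-r_0/\sigma_a. \tag{12}$$

In class 1, $(f,X\phi)=0$ for all $\phi\in H^1_0(M)$. Indeed, $f_0$ and $X\phi$ have different modes, and $(X_\perp f_\perp,X\phi)$ is a constant multiple of $\int_M df_\perp\wedge d\bar\phi=0$. Pairing (11) with $X\phi$ gives
$$\pi\int_M\nabla p_0\cdot\nabla\bar\phi\,dx=-(r,X\phi)\qquad\text{for all }\phi\in H_0^1(M). \tag{13}$$
This is a Dirichlet problem for the Laplacian, and it has a unique solution.

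If $\mathcal Mf=0$, part (A) with $m=1$ gives (11) with $r=0$. Hence $p_0=0$ and $f=0$. ∎

### Part (B): reconstruction

We are given $d=\mathcal Mf$. It suffices to compute from $d$ a function $r$ for which (11) holds.

**Step 1: match the data without scattering.** Define $A:\mathcal P_n\to L^2(\Gamma_+,d\omega)$ by $AG=TG|_{\Gamma_+}$. By Santaló's formula, its adjoint is explicit: $A^*$ spreads boundary values back along chords, multiplies by the attenuation factor $e^{-\int a}$ from the point to the exit, and keeps the modes $|j|\le n$. Run Landweber's iteration [L]:
$$G^0=0,\qquad G^{l+1}=G^l+\ell^{-1}A^*(d-AG^l).$$
Let $u$ solve (1), and put $F=f+Su\in\mathcal P_n$. Then $d=AF$, so
$$F-G^l=(I-\ell^{-1}A^*A)^lF.$$
By (3), $0\le\ell^{-1}A^*A\le I$. By the spectral theorem, the right side converges in $L^2$ to the projection of $F$ onto $\ker A$. Thus $G^l$ converges to some $G\in\mathcal P_n$ with $AG=d$.

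**Step 2: compare with the true solution.** The function $p=u-TG$ vanishes on $\Gamma_\pm$, and $(X+a)p=F-G\in\mathcal P_n$. By Theorem 2, $p\in\mathcal P^0_{n-1}$. Moreover,
$$f=(X+a-S)p+\rho,\qquad \rho:=G-STG, \tag{14}$$
and $\rho$ is known.

**Step 3: solve for the nonzero modes of $p$.** For $j\ge2$ we have $f_j=0$, so (14) gives
$$\eta_+p_{j-1}=-\rho_j-(a-k_j)p_j-\eta_-p_{j+1},\qquad j=n,n-1,\dots,2, \tag{15}$$
where $p_n=p_{n+1}=0$. In the coordinate $z=x_1+ix_2$,
$$\eta_+\big(\tilde p_je^{ij\theta}\big)=c^{1-j}\,\partial_z(c^j\tilde p_j)\,e^{i(j+1)\theta}.$$
A function in $H^1_0(M)$, extended by zero, is the convolution of its $\partial_z$ derivative with $1/(\pi\bar z)$. Hence (15) yields $p_{n-1},\dots,p_1$ in turn, each by one Cauchy integral. The same procedure, applied to the complex conjugate of (14), yields the negative modes.

Now $p-p_0$ is known, and (14) takes the form (11) with the known function
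$$r=\rho+(X+a-S)(p-p_0).$$
Then (12) or (13) gives $p_0$, and (11) gives $f$. This completes the proof of Theorem 1. ∎

**Remark.** Steps 2 and 3 work for any $G\in\mathcal P_n$ with $AG=d$. As in [BM], the reconstruction is therefore as explicit as any available inversion of the attenuated ray transform, such as the formulas of [M] on the Euclidean disc. On a general simple surface, the procedure in [BM] needs invariant distributions whose existence comes from microlocal arguments. Step 1 needs only integration along geodesics and over circles. It converges in $L^2$ for exact data; no rate is claimed.
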